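\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\fM{\mathfrak{M}}
\def\tp{\operatorname{tp}}
\def\supp{\operatorname{supp}}
\def\ex{\operatorname{ex}}
\def\Aut{\operatorname{Aut}}
\def\inv{\operatorname{inv}}
\def\fs{\operatorname{fs}}

\title[Minimal left ideals of Keisler measures]{Minimal left ideals of Keisler measures in NIP groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chernikov and Gannon on minimal left ideals in the convolution semigroups of Keisler measures on an NIP group. The main observation is that the lift $\mu_p$ of Haar measure along an $f$-generic type $p$ is the convolution of $p$ with one fixed measure. This identifies the extreme points of the minimal ideal in the definably amenable case, with no appeal to the classification of ergodic measures. The translation invariant measures that are needed, and their uniqueness in fsg groups, are obtained from an elementary fixed point property. We also note that minimal left ideals are Bauer simplices in every NIP group, which answers a question of Chernikov and Gannon.
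\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a monster model of an NIP theory expanding a group, and let $G\prec\cG$ be small. Definable convolution makes the space $\fM^{\inv}_x(\cG,G)$ of global Keisler measures invariant over $G$ into a compact left-continuous semigroup, and the measures finitely satisfiable in $G$ form a closed subsemigroup $\fM^{\fs}_x(\cG,G)$ \cite{CG1}. Chernikov and Gannon describe the minimal left ideals of both semigroups in \cite[Theorem 5.1]{CG2}. The purpose of this paper is to give a simpler proof of all eleven clauses of that theorem, which is Theorem \ref{thm: main} below.

The clauses on the triviality of ideal groups already have a very short proof, valid in any compact affine left-continuous semigroup (\cite[Theorem II.4.3]{BJM}, \cite[Lemma 4]{Sinclair}; see also \cite{Marrakchi}), and we use it unchanged. The difficulty of the theorem lies in the clauses on definably amenable and fsg groups. Their proof in \cite{CG2} rests on three bodies of work:
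\begin{itemize}
\item the results of Chernikov and Simon on the measures $\mu_p$, namely approximation of invariant measures by their averages, continuity in $p$, and the classification of ergodic measures \cite[Lemma 3.26, Proposition 4.3, Theorem 4.5]{CS}, which are then combined with Choquet theory;
\item the extension theorems for translation invariant measures of Chernikov, Pillay and Simon \cite[Proposition 3.5, Theorem 3.17]{CPS};
\item the theory of generically stable measures \cite{HPS}.
\end{itemize}
Hoffmann and Krupi\'nski have since recovered the classification of ergodic measures from the structure theory of tame flows \cite[Remark 6.5]{HK}. We use none of these results, and no result of \cite{CG2}. The background that we do assume is listed in Section \ref{sec: prelims}.

In Section \ref{sec: Haar} we show that $\mu_p=\delta_p*\lambda$ for every $\lambda\in\fM^{\inv}_x(\cG,G)$ lying over the Haar measure of $\cG/\cG^{00}$ (Proposition \ref{prop: mu p}). Continuity of $p\mapsto\mu_p$ is then a case of left continuity of convolution, and the ergodic decomposition of a right-invariant measure $\nu$ is the obvious identity $\nu*\lambda=\nu$. The closest earlier arguments are those of \cite[Section 6]{CG2} and \cite{CGK}, where one convolves on the right with the Haar measure of an ideal group of types. Here no ideal group of types appears, so there is no need to understand its topology.

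In Section \ref{sec: existence} we prove that $\Aut(\cG/G)$ has a fixed point in every non-empty closed convex set of measures that it preserves (Proposition \ref{prop: fixed point}). Together with Simon's retraction, whose construction we include, this supplies the translation invariant measures in both semigroups.

In Section \ref{sec: ideals} we prove the theorem. At the end we add that every minimal left ideal is a Bauer simplex, with no amenability assumption (Proposition \ref{prop: always Bauer}). This gives a positive answer to the last question of \cite[Section 6]{CG2}.

\section{Preliminaries}\label{sec: prelims}

\subsection{Compact convex sets}
Compact convex sets are taken in Hausdorff locally convex spaces, and $\ex(K)$ is the set of extreme points of $K$. If $K$ is non-empty, then $\ex(K)\neq\emptyset$ (Krein--Milman) and every continuous affine map $K\to K$ has a fixed point (Markov--Kakutani). A \emph{Bauer simplex} is a Choquet simplex whose set of extreme points is closed; this property is preserved by affine homeomorphisms.

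For a non-empty compact Hausdorff space $S$, let $\cM(S)$ be the space of regular Borel probability measures on $S$, with the weak-$^*$ topology.

\begin{fact}[see e.g.\ \cite{Alfsen}]\label{fac: classical}
\leavevmode
\begin{enumerate}
\item $\cM(S)$ is a Bauer simplex whose extreme points are the Dirac measures.
\item Convex combinations of Dirac measures are dense in $\cM(S)$. So a continuous affine map on $\cM(S)$ is determined by its values on Dirac measures. In particular, $d(\nu)=\int d(\delta_p)\,d\nu(p)$ for every continuous affine $d:\cM(S)\to\mathbb{R}$.
\item A continuous map $f:S\to S'$ induces a continuous affine push-forward $f_*:\cM(S)\to\cM(S')$, which is onto if $f$ is.
\end{enumerate}
\end{fact}

\subsection{Types and Keisler measures}
Throughout, $T$ is a complete NIP theory expanding a group, and $\cG\models T$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for a large strong limit cardinal $\kappa$. Small means of size less than $\kappa$. The letters $G$ and $N$ stand for arbitrary small elementary submodels, and $X,Z$ for subsets of $\cG$ definable with parameters.

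We view a type in $S_x(\cG)$ as an ultrafilter of definable sets. A Keisler measure $\mu\in\fM_x(\cG)$ is a finitely additive probability measure on the definable sets, and we identify $\fM_x(\cG)$ with $\cM(S_x(\cG))$. The measure that $\mu$ induces on $S_x(N)$ is denoted $\mu_N$. A measure is \emph{invariant over $G$} if it is fixed by $\Aut(\cG/G)$, and \emph{finitely satisfiable in $G$} if every definable set of positive measure meets $G$. For $\dagger\in\{\inv,\fs\}$, the corresponding closed sets of measures and types are $\fM^\dagger_x(\cG,G)$ and $S^\dagger_x(\cG,G)$. We abbreviate them to $\fM^\dagger$ and $S^\dagger$ when the base is $G$. Thus $\fM^{\fs}\subseteq\fM^{\inv}$, and $S^{\fs}$ is the closure of the set of types realized in $G$.

For $g\in\cG$ put
\[
(g\cdot\mu)(X)=\mu(g^{-1}X),\qquad(\mu\cdot g)(X)=\mu(Xg^{-1}),\qquad\mu^{-1}(X)=\mu(X^{-1}),
\]
and similarly for types. For a subgroup $H$, we call $\mu$ \emph{$H$-left-invariant} if $g\cdot\mu=\mu$ for all $g\in H$, and likewise on the right. Inversion preserves $\fM^\dagger$ and exchanges left and right invariance. The group $\cG$ is \emph{definably amenable} if it has a $\cG$-left-invariant measure. It is \emph{fsg} if there are a global type and a small model in which all left translates of that type are finitely satisfiable.

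\begin{fact}\label{fac: NIP}
\leavevmode
\begin{enumerate}
\item \cite[Proposition 2.1]{HP} A definable set does not fork over $N$ if and only if it belongs to a global type invariant over $N$.
\item \cite[Lemma 2.10]{CG1} A measure lies in $\fM^\dagger$ if and only if its support is contained in $S^\dagger$. So $\fM^\dagger=\cM(S^\dagger)$.
\item \cite[Chapter 8]{Guide} There is a least type-definable subgroup $\cG^{00}$ of bounded index. It is normal, and $\cG/\cG^{00}$ is a compact Hausdorff group in the logic topology. For every $N$, the quotient map $\pi:\cG\to\cG/\cG^{00}$ factors through a continuous map on $S_x(N)$.
\item \cite[Section 5]{HPP} If there is a $G$-left-invariant Keisler measure over $G$, then $\cG$ is definably amenable.
\end{enumerate}
\end{fact}

We also write $\pi$ for the induced maps on $S_x(N)$ and $S_x(\cG)$; they satisfy $\pi(p\cdot g)=\pi(p)\pi(g)$ for $p\in S_x(\cG)$. The normalized Haar measure on $\cG/\cG^{00}$ is $h$, and $\star$ is the usual convolution on $\cM(\cG/\cG^{00})$.

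\subsection{Definable convolution}
For $\mu,\nu\in\fM^{\inv}$ and a set $X$ definable over $N\supseteq G$, one puts
\begin{equation}\label{eq: conv}
(\mu*\nu)(X)=\int_{S_x(N)}\mu(Xb^{-1})\,d\nu_N(\tp(b/N)).
\end{equation}

\begin{fact}[{\cite[Section 3.2, Propositions 6.2 and 6.4]{CG1}}]\label{fac: semigroup}
The integrand in \eqref{eq: conv} is Borel, and the integral does not depend on $N$. The operation $*$ is associative and preserves $\fM^\dagger$. It is left-continuous, that is, $\mu\mapsto\mu*\nu$ is continuous for each $\nu$.
\end{fact}

\begin{remark}
Since we rely on left continuity, we recall why it holds; the reason involves no group theory. By Keisler's theorem, $\nu_N$ has a smooth global extension $\nu'$ (see \cite[Chapter 7]{Guide}). Given $\varepsilon>0$, smoothness provides a finite definable partition $(A_i)$ of $\cG$ and definable sets $B_i\subseteq C_i$ such that $\nu'(C_i\setminus B_i)<\varepsilon$ and $B_i\subseteq a^{-1}X\subseteq C_i$ for all $a\in A_i$. Then
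\[
\sum_i\mu(A_i)\nu'(B_i)\le(\mu*\nu)(X)\le\sum_i\mu(A_i)\nu'(C_i)
\]
for all $\mu\in\fM^{\inv}$. So $\mu\mapsto(\mu*\nu)(X)$ is a uniform limit of continuous functions.
\end{remark}

It is clear from \eqref{eq: conv} that $*$ is affine in each argument, and that $\delta_g*\nu=g\cdot\nu$ for $g\in G$.

\begin{lemma}\label{lem: absorb}
Let $\mu,\nu\in\fM^{\inv}$.
\begin{enumerate}
\item If $\mu$ is $\cG$-right-invariant, then $\mu*\nu=\mu$.
\item If $\nu$ is $\cG$-right-invariant, then so is $\mu*\nu$.
\item If $\mu\in\fM^{\fs}$ and $\nu$ is $G$-left-invariant, then $\mu*\nu=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integrand in \eqref{eq: conv} is the constant $\mu(X)$.

(2) Given $g\in\cG$, choose $N$ containing it. Replacing $X$ by $Xg^{-1}$ in \eqref{eq: conv} amounts to the substitution $b\mapsto bg$, which preserves $\nu_N$.

(3) The set of $\mu$ with $\mu*\nu=\nu$ is closed and convex, and contains $\delta_g$ for all $g\in G$. Hence it contains $\cM(S^{\fs})=\fM^{\fs}$.
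\end{proof}

\section{Definable convolution and Haar measure on $\cG/\cG^{00}$}\label{sec: Haar}

In this section we express the measures $\mu_p$ as convolutions. We begin with a direct proof of the main result of \cite[Section 3]{CG2}.

\begin{lemma}\label{lem: hom}
The map $\pi_*:(\fM^\dagger,*)\to(\cM(\cG/\cG^{00}),\star)$ is a surjective homomorphism.
\end{lemma}

\begin{proof}
Every type over $G$ has a global coheir, so $\pi$ maps $S^\dagger$ onto $\cG/\cG^{00}$, and $\pi_*$ is onto. By \eqref{eq: conv}, the identity
\[
\int u\,d(\mu*\nu)=\int\!\!\int u(p\cdot b)\,d\mu(p)\,d\nu_G(\tp(b/G))
\]
holds when $u$ is the indicator function of a $G$-definable set. By linearity and uniform approximation, it holds whenever $u$ comes from a continuous function on $S_x(G)$. Take $u=f\circ\pi$, with $f$ continuous on $\cG/\cG^{00}$. As $u(p\cdot b)=f(\pi(p)\pi(b))$, the identity reads $\int f\,d\pi_*(\mu*\nu)=\int f\,d(\pi_*\mu\star\pi_*\nu)$.
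\end{proof}

\begin{definition}[\cite{CS}]
A type $p\in S_x(\cG)$ is \emph{right $f$-generic} if for each $X\in p$ there is a small model over which no right translate of $X$ forks. For any $p\in S_x(\cG)$, let
\[
D_{p,X}=\{\pi(b):b\in\cG,\ X\in p\cdot b\}.
\]
If all these sets are measurable for the completion of $h$, put $\mu_p(X)=h(D_{p,X})$.
\end{definition}

\begin{proposition}\label{prop: mu p}
Let $p\in S^{\inv}$ be $\cG^{00}$-right-invariant. Then $\mu_p$ is defined, and:
\begin{enumerate}
\item $\mu_p=\delta_p*\lambda$ for every $\lambda\in\fM^{\inv}$ with $\pi_*\lambda=h$;
\item $\mu_p\cdot g=\mu_p=\mu_{p\cdot g}$ for all $g\in\cG$;
\item $\supp(\mu_p)\subseteq\overline{p\cdot\cG}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be as in (1); there is one by Lemma \ref{lem: hom}. Let $X$ be definable over $N\supseteq G$. By \eqref{eq: conv}, $(\delta_p*\lambda)(X)=\lambda_N(B)$, where $B$ is the Borel set $\{\tp(b/N):X\in p\cdot b\}$. Since $p\cdot b$ depends only on $\pi(b)$, we have $B=\pi^{-1}(D_{p,X})$.

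If $C\subseteq B$ is compact, then $\pi(C)$ is a compact subset of $D_{p,X}$ and $h(\pi(C))\ge\lambda_N(C)$. By regularity, $D_{p,X}$ has inner measure at least $\lambda_N(B)$. For the same reason, its complement has inner measure at least $1-\lambda_N(B)$. So $D_{p,X}$ is measurable, of measure $\lambda_N(B)$. This proves (1).

For (2), note that $D_{p,Xg}=D_{p,X}\,\pi(g)$ and $D_{p\cdot g,X}=\pi(g)^{-1}D_{p,X}$, and that $h$ is invariant on both sides. For (3), if $\mu_p(X)>0$, then $X\in p\cdot b$ for some $b$.
\end{proof}

The next lemma shows that Proposition \ref{prop: mu p} applies to $f$-generic types. The arguments come from \cite[Section 5]{HP} and \cite[Section 3]{CS}, reduced to the part that we need.

\begin{lemma}\label{lem: generic}
Consider the following conditions on $p\in S^{\inv}$:
\begin{enumerate}[\upshape(a)]
\item $p\cdot\cG\subseteq S^{\inv}$;
\item $p$ is $\cG^{00}$-right-invariant;
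\item $p$ is right $f$-generic.
\end{enumerate}
Conditions {\upshape(a)} and {\upshape(b)} are equivalent, and imply {\upshape(c)}. If some type satisfies {\upshape(a)}, then all three are equivalent.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $H=\{g:p\cdot g=p\}$. If $b=\sigma(a)$ with $\sigma\in\Aut(\cG/G)$, then $p\cdot a=\sigma(p\cdot a)=p\cdot b$, so $ab^{-1}\in H$. Conversely, if $g\in H$ and $c\models p|_{Gg}$, then $c^{-1}\equiv_G(cg)^{-1}$ and $g=c^{-1}(cg)$. Thus $H=\{ab^{-1}:a\equiv_Gb\}$. This subgroup is type-definable and has index at most $|S_x(G)|$, so it contains $\cG^{00}$.

(b)$\Rightarrow$(a). For $\sigma\in\Aut(\cG/G)$ we have $\pi(\sigma(g))=\pi(g)$, so $\sigma(p\cdot g)=p\cdot\sigma(g)=p\cdot g$.

(a)$\Rightarrow$(c) is immediate from Fact \ref{fac: NIP}(1).

(c)$\Rightarrow$(b). Let $q$ satisfy (a), and hence (b). If $p$ fails (b), then $X\triangle Xg\in p$ for some $X$ and some $g\in\cG^{00}$. Choose $N$ over which no right translate of $X\triangle Xg$ forks, and enlarge it to contain $g$ and the parameters of $X$. Let $c\models q|_N$ and $t=c^{-1}$. From $q\cdot g^{-1}=q$ we get $cg^{-1}\equiv_Nc$, that is, $gt\equiv_Nt$. So the translate $(X\triangle Xg)t=Xt\triangle Xgt$ belongs to no type invariant over $N$. This contradicts Fact \ref{fac: NIP}(1).
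\end{proof}

\section{Constructing invariant and finitely satisfiable measures}\label{sec: existence}

In this section we find translation invariant measures inside $\fM^{\inv}$ and $\fM^{\fs}$. Call $X_1,\dots,X_n$ \emph{$(\mu,\varepsilon)$-separated} if $\mu(X_i\triangle X_j)>\varepsilon$ whenever $i\neq j$. We first recall Dudley's packing bound \cite{Dudley}, with its proof.

\begin{lemma}\label{lem: packing}
In a family of definable sets of VC-dimension $d<\infty$, the size of a $(\mu,\varepsilon)$-separated subfamily is bounded in terms of $d$ and $\varepsilon>0$ alone.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be separated, with $n\ge2$. On the finite algebra that they generate, $\mu$ agrees with a finitely supported probability measure on $\cG$. Sample $m=\lceil2\varepsilon^{-1}\ln n\rceil$ points independently from the latter. For $i\neq j$, the sample misses $X_i\triangle X_j$ with probability at most $e^{-\varepsilon m}\le n^{-2}$. So the $X_i$ have distinct traces on some sample, and $n\le(m+1)^d$ by the Sauer--Shelah lemma. This bounds $n$.
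\end{proof}

The following proof is a finite version of Keisler's construction of smooth extensions \cite{Keisler}, combined with the usual coheir argument for changing the base model. Keisler's construction was adapted to translation invariant measures in \cite[Lemma 5.8]{HP}; see also \cite[Proposition 3.5]{CPS}.

\begin{proposition}\label{prop: fixed point}
Let $K\subseteq\fM_x(\cG)$ be non-empty, closed, convex and preserved by $\Aut(\cG/G)$. Then $K$ contains a measure invariant over $G$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$, finitely many formulas $\varphi_j(x,y_j)$ over $G$, and tuples $c_j\equiv_Gc_j'$. Since $K$ is compact, it is enough to find $\mu\in K$ such that
\[
|\mu(\varphi_j(x,c_j))-\mu(\varphi_j(x,c'_j))|\le2\varepsilon\quad\text{for all }j.
\]
The sets defined by instances of the $\varphi_j$ form a family $\mathcal{F}$ of finite VC-dimension. By Lemma \ref{lem: packing}, we can choose $\mu\in K$ and $(\mu,\varepsilon)$-separated sets $X_1,\dots,X_n\in\mathcal{F}$, with $n$ maximal over all choices of the measure and the sets. Let $b$ be a tuple of parameters for the $X_i$. After moving $\mu$, $b$ and the $X_i$ by an element of $\Aut(\cG/G)$, we may assume that the type of $b$ over $G$ and all the $c_j,c_j'$ is finitely satisfiable in $G$. Then $c_j\equiv_{Gb}c_j'$ for all $j$.

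Fix $j$, and let $X=\varphi_j(\cG,c_j)$. Take $\sigma\in\Aut(\cG/Gb)$ with $\sigma(c'_j)=c_j$, and put $\nu=\sigma(\mu)\in K$. Then $\nu(X)=\mu(\varphi_j(x,c_j'))$, and $\nu$ agrees with $\mu$ on $Gb$-definable sets. In particular, $X_1,\dots,X_n$ are $(\lambda,\varepsilon)$-separated for $\lambda=\frac12(\mu+\nu)\in K$. By maximality, $\lambda(X\triangle X_i)\le\varepsilon$ for some $i$. As $\mu(X_i)=\nu(X_i)$,
\[
|\mu(X)-\nu(X)|\le\mu(X\triangle X_i)+\nu(X\triangle X_i)\le2\varepsilon.\qedhere
\]
\end{proof}

To pass from invariant to finitely satisfiable measures we follow \cite{CPS} in using Simon's retraction (see \cite[Chapter 3]{Guide}). The properties that we need have a short direct proof.

\begin{lemma}\label{lem: retraction}
There is a continuous map $F:S^{\inv}\to S^{\fs}$ such that $F(g\cdot p)=g\cdot F(p)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Expand $G$ by a predicate for each of its subsets, and let $G^*$ be a $(|G|+\aleph_0)^+$-saturated elementary extension of small size. Embed its reduct to the original language elementarily in $\cG$ over $G$. For a definable $X\subseteq\cG$, let $X^*\subseteq G^*$ be the interpretation of the predicate for $X\cap G$. The map $X\mapsto X^*$ respects Boolean operations and left translation by elements of $G$. Put
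\[
F(p)=\{X: Z\cap G^*\subseteq X^*\text{ for some $G^*$-definable }Z\in p\}.
\]
This is a filter. Each of its members $X$ has $X^*\neq\emptyset$, and therefore meets $G$.

Suppose that $F(p)$ contains neither $X=\varphi(\cG,c)$ nor its complement. Then every $G^*$-definable member of $p$ meets both $X^*$ and $G^*\setminus X^*$. By saturation, we can choose $a_i\in G^*$ for $i<\omega$ so that $a_i\models p|_{Ga_{<i}}$, and $a_i\in X^*$ exactly when $i$ is even. The sequence $(a_i)$ is indiscernible in $\cG$, since $p$ is invariant over $G$. As $G\prec\cG$, on any $n$ points of $G$ the set $X\cap G$ agrees with $\varphi(x,c')$ for some $c'\in G$. For each $n$ this is a first-order statement about the expansion, so it also holds of $X^*$ in $G^*$. Thus instances of $\varphi$ alternate arbitrarily often along $(a_i)$, contradicting NIP.

So $F(p)\in S^{\fs}$. By definition, the set $\{p:X\in F(p)\}$ is open, and $X\in F(p)$ implies $gX\in F(g\cdot p)$ for $g\in G$. This gives continuity and equivariance.
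\end{proof}

\begin{corollary}\label{cor: existence}
If $\cG$ is definably amenable, then $\fM^{\inv}$ contains a $\cG$-right-invariant measure, and $\fM^{\fs}$ contains a $G$-left-invariant measure.
\end{corollary}

\begin{proof}
Proposition \ref{prop: fixed point}, applied to the set of all $\cG$-left-invariant measures, gives a $\cG$-left-invariant $\mu\in\fM^{\inv}$. Take $\mu^{-1}$ and $F_*\mu$.
\end{proof}

\section{The structure of minimal left ideals}\label{sec: ideals}

We now prove \cite[Theorem 5.1]{CG2}, keeping the numbering of its clauses. Ideals are non-empty by convention. Let $J$ be the set of $\cG$-right-invariant measures in $\fM^{\inv}$, and let $Y$ be the set of right $f$-generic types in $S^{\inv}$.

\begin{theorem}[Chernikov--Gannon]\label{thm: main}
Let $\dagger\in\{\inv,\fs\}$, and let $I$ be a minimal left ideal of $\fM^\dagger=\fM^\dagger_x(\cG,G)$.
\begin{enumerate}
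\item $I$ is closed and convex.
\item $\pi_*\mu=h$ for all $\mu\in I$.
\item If $\cG\neq\cG^{00}$, then no measure of the form $\delta_p$ lies in $I$.
\item The ideal group $u*I$ is trivial for each idempotent $u\in I$.
\item $I$ consists of idempotents.
\item $\mu*\nu=\mu$ for all $\mu,\nu\in I$.
\item $I=\{\nu\in\fM^\dagger:\nu*\mu=\nu\}$ for each $\mu\in I$.
\item If $\nu\in\fM^\dagger$ is definable, then $\nu*\mu=\mu$ for some $\mu\in I$. In particular, left translation by any $g\in G$ fixes a point of $I$.
\item Suppose that $\cG$ is definably amenable.
\begin{enumerate}
\item If $\dagger=\fs$, then $I$ consists of a single measure, which is $G$-left-invariant.
\item If $\dagger=\inv$, then $I=J$. This is a two-sided ideal and the only minimal left ideal. It is a Bauer simplex, and $\ex(I)$ is the closed set $\{\mu_p:p\in Y\}$.
\end{enumerate}
\item If $\cG$ is fsg, then it has exactly one $\cG$-left-invariant measure $\mu$. In each of $\fM^{\inv}$ and $\fM^{\fs}$, the set $\{\mu\}$ is a two-sided ideal and the only minimal left ideal.
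\item If $\cG$ is not definably amenable, then $\ex(I)$ is infinite.
\end{enumerate}
\end{theorem}

Clauses (1)--(8) and (11) are Proposition \ref{prop: general}. Clause (9) follows from Propositions \ref{prop: amenable ideals} and \ref{prop: simplex}, and clause (10) from Proposition \ref{prop: fsg}.

\subsection{Arbitrary NIP groups}
The argument for (4)--(7) is that of \cite[Lemma 4]{Sinclair}, where it is credited to Kennedy. The arguments for (3), (8) and (11) are those of \cite{CG2}.

\begin{proposition}\label{prop: general}
Clauses {\upshape(1)--(8)} and {\upshape(11)} of Theorem \ref{thm: main} hold.
\end{proposition}

\begin{proof}
Fix $\mu\in I$. The image of the continuous affine map $\nu\mapsto\nu*\mu$ on $\fM^\dagger$ is a left ideal contained in $I$. So is its set of fixed points, which is non-empty by Markov--Kakutani. By minimality both sets equal $I$. This proves (1) and (7). Clause (7) implies (6), which implies (4) and (5).

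By Lemma \ref{lem: hom}, choose $\lambda\in\fM^\dagger$ with $\pi_*\lambda=h$. Since $\lambda*\mu\in I$, clause (6) gives $\mu=\mu*\lambda*\mu$. Hence $\pi_*\mu=\pi_*\mu\star h\star\pi_*\mu=h$, which is (2). Clause (3) follows, since $\pi_*\delta_p$ is a Dirac measure.

If $\nu$ is definable, then $\tp(b/N)\mapsto\nu(Xb^{-1})$ is continuous for each $X$ and all large enough $N$. By \eqref{eq: conv}, the affine map $\eta\mapsto\nu*\eta$ from $I$ to $I$ is then continuous, so it has a fixed point. This applies to $\nu=\delta_g$ for $g\in G$, and proves (8).

Finally, $G$ acts on $I$ by the affine bijections $\eta\mapsto g\cdot\eta=\delta_g*\eta$, so it permutes the non-empty set $\ex(I)$. If this set is finite, then its average is $G$-left-invariant, and $\cG$ is definably amenable by Fact \ref{fac: NIP}(4). This is (11).
\end{proof}

\subsection{Definably amenable and fsg groups}
With Corollary \ref{cor: existence} available, the minimal left ideals are found as in \cite{CG2}.

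\begin{proposition}\label{prop: amenable ideals}
Suppose that $\cG$ is definably amenable. Then each minimal left ideal of $\fM^{\fs}$ consists of a single $G$-left-invariant measure. In $\fM^{\inv}$, the set $J$ is a two-sided ideal and the only minimal left ideal.
\end{proposition}

\begin{proof}
Let $I$ be a minimal left ideal of $\fM^{\fs}$, and let $\mu\in I$. Take a $G$-left-invariant $\nu_0\in\fM^{\fs}$ from Corollary \ref{cor: existence}, and put $\nu=\nu_0*\mu\in I$. By Lemma \ref{lem: absorb}(3) and associativity, $\lambda*\nu=\nu$ for all $\lambda\in\fM^{\fs}$. Hence $I=\{\nu\}$, and $g\cdot\nu=\delta_g*\nu=\nu$ for $g\in G$.

The set $J$ is non-empty by Corollary \ref{cor: existence}, and is a two-sided ideal by Lemma \ref{lem: absorb}(1),(2). If $L$ is a left ideal of $\fM^{\inv}$ and $\nu\in L$, then $J=J*\nu\subseteq L$ by Lemma \ref{lem: absorb}(1).
\end{proof}

The remaining assertions of (9)(b) all come from one pair of inverse maps.

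\begin{proposition}\label{prop: simplex}
Suppose that $\cG$ is definably amenable. Then $E=\{\mu_p:p\in Y\}$ is a compact subset of $J$, and the barycenter map
\[
\beta:\cM(E)\to J,\qquad\beta(m)(X)=\int_E\eta(X)\,dm(\eta),
\]
is an affine homeomorphism. Hence $J$ is a Bauer simplex and $\ex(J)=E$.
\end{proposition}

\begin{proof}
The support of a measure in $J$ is contained in $S^{\inv}$ and is closed under right translation, so its members satisfy condition (a) of Lemma \ref{lem: generic}. Since $J\neq\emptyset$, each of the three conditions of that lemma defines $Y$. By (a), the set $Y$ is closed, is preserved by right translation, and contains the support of every measure in $J$. So we may regard $J$ as a subset of $\cM(Y)$.

Fix $\lambda\in J$. Then $\pi_*\lambda=h$ by Theorem \ref{thm: main}(2), so Proposition \ref{prop: mu p}(1) gives
\[
r(p):=\mu_p=\delta_p*\lambda\in J\qquad(p\in Y).
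\]
By left continuity, $r$ is continuous. Hence $E=r(Y)$ is compact, and we have a continuous affine map $r_*:J\to\cM(E)$. The map $\beta$ is also continuous and affine, and takes its values in $J$ because $J$ is closed and convex. We show that the two maps are inverse to each other.

For $\nu\in J$, Fact \ref{fac: classical}(2) and Lemma \ref{lem: absorb}(1) give
\[
\beta(r_*\nu)(X)=\int_Y(\delta_p*\lambda)(X)\,d\nu(p)=(\nu*\lambda)(X)=\nu(X).
\]

Now let $p\in Y$. By Proposition \ref{prop: mu p}(2), $r$ takes the constant value $\mu_p$ on $p\cdot\cG$. By continuity it does so on $\overline{p\cdot\cG}$, which contains $\supp(\mu_p)$. Thus $r_*\mu_p=\delta_{\mu_p}$. So $r_*\circ\beta$ fixes every Dirac measure on $E$, and is the identity by Fact \ref{fac: classical}(2).

The last assertion follows from Fact \ref{fac: classical}(1), as $\beta(\delta_\eta)=\eta$.
\end{proof}

For fsg groups, existence and uniqueness of the invariant measure are known (see \cite[Proposition 8.32]{Guide}). We do not need to assume them, since uniqueness follows from computing one convolution in two ways.

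\begin{proposition}\label{prop: fsg}
Suppose that $\cG$ is fsg. Then it has exactly one $\cG$-left-invariant measure $\mu$. This measure lies in $\fM^{\fs}$, and $\mu*\nu=\nu*\mu=\mu$ for all $\nu\in\fM^{\inv}$. So in both semigroups, $\{\mu\}$ is a two-sided ideal contained in every left ideal.
\end{proposition}

\begin{proof}
Inverting a witness to fsg gives a type $p$ and a small model $G_0$ with $p\cdot\cG\subseteq S^{\fs}_x(\cG,G_0)$. Apply Lemma \ref{lem: generic} and Proposition \ref{prop: mu p} over $G_0$. They show that $\mu:=\mu_p$ is a $\cG$-right-invariant measure, finitely satisfiable in $G_0$.

Let $\lambda$ be any $\cG$-left-invariant measure, for instance $\mu^{-1}$, and let $N\supseteq G_0$. Apply Proposition \ref{prop: fixed point} over $N$ to the set of $\cG$-left-invariant measures $\nu$ with $\nu_N=\lambda_N$. We obtain such a $\nu$ in $\fM^{\inv}_x(\cG,N)$. Parts (1) and (3) of Lemma \ref{lem: absorb}, over $N$, give
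\[
\mu=\mu*\nu=\nu.
\]
So $\lambda_N=\mu_N$ for every $N\supseteq G_0$, that is, $\lambda=\mu$. Thus $\mu=\mu^{-1}$ is the only $\cG$-left-invariant measure, and by inversion the only $\cG$-right-invariant one. In particular it is fixed by $\Aut(\cG)$. Hence $J=\{\mu\}$, and this is a two-sided ideal of $\fM^{\inv}$ by Proposition \ref{prop: amenable ideals}.

It remains to see that $\mu$ is finitely satisfiable in $G$. Let $\mu(\varphi(x,c))>0$. Choose $\sigma\in\Aut(\cG/G)$ such that $\tp(\sigma(G_0)/Gc)$ is finitely satisfiable in $G$. Since $\mu=\sigma(\mu)$, the formula $\varphi(x,c)$ has a solution in $\sigma(G_0)$, and therefore one in $G$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{Extreme points without amenability}
Chernikov and Gannon ask at the end of \cite{CG2} whether $\ex(I)$ is closed, or at least Borel, for an arbitrary NIP group. The map $p\mapsto\delta_p*\lambda$ answers this too. We use Bauer's criterion \cite[Theorem II.4.1]{Alfsen}: a non-empty compact convex set $K$ is a Bauer simplex if and only if the space $A(K)$ of continuous affine real functions on $K$, ordered pointwise, is a lattice. The proof below is the commutative case of the Choi--Effros argument on ranges of positive projections \cite{CE}; compare its use for convex semigroups in \cite{Marrakchi}.

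\begin{proposition}\label{prop: always Bauer}
Every minimal left ideal $I$ of $\fM^\dagger$ is a Bauer simplex. In particular, $\ex(I)$ is closed.
\end{proposition}

\begin{proof}
Fix $\lambda\in I$. By Theorem \ref{thm: main}(6) and Fact \ref{fac: classical}(2), every $f\in A(I)$ satisfies
\begin{equation}\label{eq: Poisson}
f(\nu)=f(\nu*\lambda)=\int_{S^\dagger}f(\delta_p*\lambda)\,d\nu(p)\qquad(\nu\in I).
\end{equation}
Given $f_1,f_2\in A(I)$, put
\[
s(\nu)=\int_{S^\dagger}\max\{f_1(\delta_p*\lambda),f_2(\delta_p*\lambda)\}\,d\nu(p).
\]
The integrand is continuous, so $s\in A(I)$. By \eqref{eq: Poisson}, $s\ge f_1,f_2$, and $s\le f$ for every $f\in A(I)$ with $f\ge f_1,f_2$. So any two elements of the ordered vector space $A(I)$ have a least upper bound, and Bauer's criterion applies.
\end{proof}

\end{document}
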